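\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\qq}{\langle q\rangle}
\allowdisplaybreaks

\title{Rogers-Ramanujan type partition identities for all balanced products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a set of residue classes modulo $m$ such that, for every $t$ prime to $m$, the least positive residues of $tS$ have mean $m/2$. We prove that $S$ is the product side of a Rogers-Ramanujan type identity: the partitions with parts in $S$ are equinumerous with partitions having bounded multiplicities and satisfying finitely many local conditions. The hypothesis holds for all symmetric sets and for the asymmetric sets of G\"ollnitz and of Kanade and Russell. It is the condition that describes Hodge classes on Fermat varieties, and the theorem includes the classes that do not come from the reflection and multiplication formulas for the gamma function. We also show that the case $t=1$ of the hypothesis is necessary.
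\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The Rogers-Ramanujan identities
\begin{equation}\label{E:RR}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\end{equation}
are the model for a large part of the theory of partitions. As usual, $(x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j)$, and several arguments stand for a product of such symbols. Let $f_n$ denote the multiplicity of the part $n$ in a partition. The first identity in \eqref{E:RR} then says that the local condition $f_n+f_{n+1}\le1$ leaves as many partitions of each integer as does the restriction to parts $\equiv\pm1\pmod 5$. Gordon \cite{Gor} and Bressoud \cite{Bre} found such theorems for every modulus, and Andrews \cite{And} placed the local conditions in the general setting of linked partition ideals.

Most of the known products are symmetric, meaning that the residues $a$ and $-a$ occur together. This is forced whenever the product is a principally specialized character, as in the work of Lepowsky and Wilson \cite{LW}. The classical exceptions include G\"ollnitz's theorems \cite{Gol} for the residues $1,5,6$ modulo $8$ and $2,5,11$ modulo $12$. By computer search, Kanade and Russell \cite{KR1,KR2} discovered further asymmetric products, among them
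\begin{equation}\label{E:KR}
\frac1{(q^2,q^3,q^5,q^8;q^9)_\infty},\qquad
\frac1{(q,q^4,q^5,q^9,q^{11};q^{12})_\infty},\qquad
\frac1{(q,q^3,q^4,q^6,q^7,q^{10},q^{11};q^{12})_\infty}.
\end{equation}
Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} gave the first proofs of any of these conjectures, including the one for the last product in \eqref{E:KR}, and drew attention to the unexplained asymmetry. The other conjectures modulo $12$ are theorems of Rosengren \cite{Ros} and Wang \cite{Wan}. Mizuno \cite{Miz} proved the symmetric conjectures modulo $9$, and Xia \cite{Xia} proved all five. Bartholdi \cite{Bar} has described certificates for identities between sets of partitions recognized by finite automata.

These works begin with given conditions and evaluate their generating function. We consider the inverse problem of deciding which products have a sum side at all.

We first fix the class of sum sides. For $\mu\in\N$, cut the multiplicities of a partition into blocks $b_j:=(f_{j\mu+1},\dots,f_{j\mu+\mu})$, $j\ge0$. We call a set of partitions \emph{linked} if there are $\mu$, $j_0$, and a finite, strongly connected, directed graph with vertices in $\N_0^\mu$, such that the set is defined by the following conditions.
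\begin{enumerate}
\item The initial segment $(b_0,\dots,b_{j_0})$ belongs to a given finite list.
\item For every $j\ge j_0$, the pair $(b_j,b_{j+1})$ is an edge of the graph.
\end{enumerate}
Thus the conditions compare only nearby parts and are eventually periodic. The multiplicities are bounded, so a product side is never its own sum side. All of the sum sides mentioned above are linked. In contrast with \cite{And}, we do not require closure under removing parts.

For a function $c:\Z/m\Z\to\N_0$, set $P_c(q):=\prod_{n\ge1}(1-q^n)^{-c(n)}$. We call $c$ \emph{balanced} if
\begin{equation}\label{E:bal}
\sum_{a=1}^m c(ta)\left(\frac am-\frac12\right)=0\qquad\text{for all $t$ with }\gcd(t,m)=1.
\end{equation}
Adding the equations for $t=\pm1$ shows that then $c(0)=0$. A set of residues is balanced if its indicator function is. Our main result is the following.

\begin{theorem}\label{T:main}
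Let $S$ be a balanced set of residue classes modulo $m$. Then there is a linked set of partitions which, for every $n$, contains exactly as many partitions of $n$ as there are partitions of $n$ with parts in $S$.
\end{theorem}

Every symmetric set of nonzero residues is balanced, and so are the sets of G\"ollnitz and those in \eqref{E:KR}. Two further examples are $\{2,5,11,12\}$ and $\{1,3,4,6,7,8,9,10,13,14\}$ modulo $15$.

\begin{remark}
Condition \eqref{E:bal} is the criterion of Koblitz and Ogus \cite{KO} for $\prod_a(\Gamma(a/m)/\sqrt\pi)^{c(a)}$ to be algebraic, and it describes the Hodge classes on Fermat varieties \cite{Shi}. Its obvious solutions are integral combinations of those given by the reflection and multiplication formulas for $\Gamma$. In terms of partitions, these correspond to theta functions and to the theorems of Euler and Glaisher. Yamamoto \cite{Yam} found that there are other solutions; see also \cite{Das}. The last product in \eqref{E:KR} is one of them, as are the two examples modulo $15$. Most of our proof is needed in order to reach all of these exceptional solutions.
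\end{remark}

We deduce Theorem \ref{T:main} from an analytic statement that allows arbitrary exponents. Its second part is a partial converse.

\begin{theorem}\label{T:matrix}
Let $c:\Z/m\Z\to\N_0$.
\begin{enumerate}
\item If $c$ is balanced, then
\begin{equation}\label{E:rep}
P_c(q)=\lim_{n\to\infty}u(q)\,T(1,q)\,T\!\left(q^L,q\right)\cdots T\!\left(q^{nL},q\right)v .
\end{equation}
Here $L\in\N$, the matrix $T$ has entries in $\N_0[x,q^{\pm1}]$, the row $u$ has entries in $\N_0[q^{\pm1}]$, $T(1,1)$ is primitive, and $T(0,q)$ is a constant idempotent of rank one fixing the nonnegative integral column $v$.
\item If $P_c$ has such a representation, in particular if it is the generating function of a linked set, then \eqref{E:bal} holds for $t=1$.
\end{enumerate}
\end{theorem}

We expect that \eqref{E:bal} is necessary for all $t$, but we do not prove this. We also stress that Theorem \ref{T:main} is an existence theorem, and the graphs that it produces are very large.

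In Section \ref{S:prel} we introduce the $q$-difference systems that we use, and show that certain elementary factors may be ignored. In Section \ref{S:signs} we convert systems with a dominant eigenvalue into systems without signs. Section \ref{S:comp} constructs two families of systems whose solutions contain products with roots of unity. In Section \ref{S:mod} we show that these products account for the whole difference between a balanced product and a modular function. The theorems are proved in Section \ref{S:proofs}, and Section \ref{S:conc} lists some open questions.

\section{Preliminary Results}\label{S:prel}

\subsection{Systems of $q$-difference equations}
We allow rational exponents of $q$ with bounded denominators. They can always be made integral by a \emph{dilation} $q\mapsto q^d$. Let $\cO$ be the ring of integers of a cyclotomic field, possibly $\Z$, and let $\cO\qq$ be the ring of finite sums $\sum_{s\in\Q}a_sq^s$ with $a_s\in\cO$. We write
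\[
[k](x):=1+x+\dots+x^{k-1},\qquad e_k(q):=\prod_{n\ge1}[k](q^n)=\frac{(q^k;q^k)_\infty}{(q;q)_\infty}.
\]

A \emph{system} of step $L>0$ over $\cO$ is a square matrix $A(x)=A(x,q)$ over $\cO\qq[x]$ with $A(0)=v\ell$, where $v$ is a column and $\ell$ is a row over $\cO$, and $\ell v=1$. Its \emph{solution} is
\[
F(x):=\lim_{n\to\infty}A(x)A\!\left(xq^L\right)\cdots A\!\left(xq^{nL}\right)v .
\]
The limit exists both $q$-adically and for $0<q<1$. It is the only power series in $x$ with $F(0)=v$ and $F(x)=A(x)F(xq^L)$. We may \emph{translate} a system by $x\mapsto xq^a$, and we may \emph{group} $b$ consecutive factors into a system of step $bL$ with the same solution. After grouping to a common step, we may also form tensor products.

A system $T$ is \emph{positive} if $T$, $v$, and $\ell$ have coefficients in $\N_0$ and $T(1,1)$ is primitive. Let $r$ be the Perron eigenvector of $T(1,1)$. In $F(1)=T(1)\cdots T(q^{(n-1)L})F(q^{nL})$, let first $q\to1^-$ and then $n\to\infty$. This shows that
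\begin{equation}\label{E:perron}
\lim_{q\to1^-}\frac{F(1)}{|F(1)|}=\frac r{|r|}.
\end{equation}

Let $\cC$ be the set of series $uF(1)$, where $F$ solves a positive system and $u\neq0$ is a row over $\Z\qq$ with nonnegative coefficients. The set $\cC$ is closed under products and dilations. It contains all nonzero elements of $\Z\qq$ with nonnegative coefficients, and all products $\prod_{n\ge0}a(q^{s+nL})$ with $a\in1+x\N_0[x]$.

\subsection{Two positive systems}
For a given $N$, set $\theta_a:=(q^a,q^{N-a};q^N)_\infty$.

\begin{lemma}\label{L:bressoud}
For each $N\ge3$ there is a single positive system that represents all of the series $\theta_a\,e_{2N}(q^{1/2})$, $0<a<N/2$, as elements of $\cC$.
\end{lemma}
\begin{proof}
By Bressoud's theorem \cite{Bre} for the modulus $2N$ and the residue $2a$, this series is the generating function, in the variable $q^{1/2}$, of the partitions with $f_1<2a$ and $f_j+f_{j+1}\le N-1$, where equality is allowed only if $jf_j+(j+1)f_{j+1}$ is odd. Only the initial condition depends on $a$. Take the transfer matrix from $f_{2j}$ to $f_{2j+2}$, with $x$ counting parts. Its states are $0,\dots,N-2$, and every state can precede and follow the state $0$. Its constant term is $(1,\dots,1)^T(1,0,\dots,0)$.
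\end{proof}

The next proof uses recurrences of the kind that occur for hook differences \cite{ABBBFV}.

\begin{lemma}\label{L:cyclic}
For integers $k\ge2$ and $0<b<L$, we have $(-q^b,-q^{L-b};q^L)_\infty/e_k(q^L)\in\cC$.
\end{lemma}
\begin{proof}
Set $Q:=q^{kL}$ and $\gamma_i:=q^{Li(i-1)/2+bi}$. For integers $M,N$ with $M+N\ge0$, set
\[
G(N,M):=\sum_{i\in\Z}\gamma_i\begin{bmatrix}N+M\\N-i\end{bmatrix}_Q .
\]
Then $G(N,-N)=\gamma_N$, and by the triple product identity $G(n,n)$ tends to the stated product. Since $\gamma_{i\pm k}=\gamma_i\gamma_{\pm k}Q^{\pm i}$, the two $Q$-Pascal rules give, for $M+N\ge1$,
\begin{align*}
G(N,M)&=G(N,M-1)+Q^M\gamma_k^{-1}G(N+k-1,M-k),\\
G(N,M)&=G(N-1,M)+Q^N\gamma_{-k}^{-1}G(N-k,M+k-1).
\end{align*}
We use the first rule if $h:=N-M\le0$, and the second if $h\ge1$. This keeps $h$ in the range $2-2k\le h\le2k-1$. Let $u_n$ be the row of the $G(N,M)$ with $N+M=2n$ and $h$ in this range. Two applications of the rules yield $u_{n+1}=u_nT(Q^n)$, where $T(x)$ has nonnegative coefficients.

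The terms of the rules without $Q^M$ or $Q^N$ move $h$ towards $\{0,1\}$ and exchange $0$ and $1$. After grouping, $T(0)$ therefore consists of a row of ones at $h=0$. The rules also contain the cycle $0\to2k-1\to\dots\to1\to2-2k\to\dots\to0$ through all values of $h$, so $T(1,1)$ is primitive.
\end{proof}

\subsection{Stable positivity}
A series $X$ is \emph{stably positive} if $XE\in\cC$ for some finite product $E$ of series $e_k(q^d)$. Such series are closed under products and dilations. Let $\cU$ be the group generated by
\[
[k](q^s),\qquad \prod_{n\ge0}[k]\left(q^{s+nL}\right),\qquad \left(q^s,q^{L-s};q^L\right)_\infty ,
\]
where $k\geq2$ and $s,L\in\Q_{>0}$, with $s<L$ in the last case.

\begin{lemma}\label{L:U}
Every element of $\cU$ is stably positive.
\end{lemma}
\begin{proof}
A generator of the first two kinds lies in $\cC$, and so does its cofactor in a suitable $e_k(q^d)$. After a dilation, a generator of the third kind is some $\theta_a$ with $N\ge3$. It is stably positive by Lemma \ref{L:bressoud} and the identities $\theta_{N-a}=\theta_a$ and $\theta_{N/2}=e_2(q^{N/2})^{-2}$. So is its inverse, because $\theta_1\cdots\theta_{N-1}=e_N(q)^{-2}$.
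\end{proof}

\begin{proposition}\label{P:absorb}
If $c:\Z/m\Z\to\N_0$, $c(0)=0$, and $P_c$ is stably positive, then $P_c\in\cC$, with a representation in which all exponents are integers.
\end{proposition}
\begin{proof}
We may assume that $c\ne0$. Let $P_cE\in\cC$ with $E=\prod_ie_{k_i}(q^{d_i})$. Choose distinct positive integers $a_i$ with $c(a_i)>0$, and set $d:=m-1$ and $b_i:=da_i$. For a sufficiently divisible $M$, set $L_i:=Md_i$ and
\[
\Pi_i:=\left(-q^{b_i},-q^{L_i-b_i};q^{L_i}\right)_\infty
=\prod_{\substack{n\ge1\\ n\equiv a_i\ (L_i/d)}}\left(1+q^{dn}\right)\prod_{\substack{n\ge1\\ n\equiv-b_i\ (L_i)}}\left(1+q^n\right).
\]
The progressions occurring here are pairwise disjoint, and $c(n)>0$ on each of them since $-b_i\equiv a_i\pmod m$. We have
\[
P_c(q)=\frac{\prod_{n\ge1}[M](q^n)^{c(n)}}{\prod_i\Pi_i}\cdot\prod_i\frac{\Pi_i}{e_{k_i}(q^{L_i})}\cdot(P_cE)\left(q^M\right).
\]
The first factor lies in $\cC$, because $[M](y)=[\delta](y)(1+y^\delta)[\frac M{2\delta}](y^{2\delta})$ whenever $2\delta\mid M$. The second lies in $\cC$ by Lemma \ref{L:cyclic}, and the third by hypothesis.
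\end{proof}

\section{Removing Signs}\label{S:signs}

A system $A$ of degree $D\ge1$ in $x$ is \emph{dominated} if the following conditions hold in every complex embedding of $\cO$.
\begin{enumerate}
\item[(D1)] The coefficient of $x^D$ is a constant matrix times a power of $q$.
\item[(D2)] For each $x\in[0,\infty]$, the matrix $A(x,1)/(1+x)^D$ has a simple nonzero eigenvalue of larger modulus than all others. The corresponding left and right eigenvectors satisfy $\ell(x)r(x')\ne0$ for all $x,x'\in[0,\infty]$.
\end{enumerate}
These conditions are preserved by dilation, grouping, and tensor products. In this section we prove two propositions. The first removes the signs from a matrix, and the second removes them from an initial row.

\begin{proposition}\label{P:lift}
Let $F$ solve a dominated system over $\Z$. Then there are a positive system $T$ with solution $\widehat F$, an element $U\in\cU$, and a matrix $\Phi$ over $\Z\qq$, such that
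\[
U\,F(1)=\Phi\,\widehat F(1).
\]
At $q=1$, the matrix $\Phi$ sends the Perron eigenvector of $T(1,1)$ to a nonzero multiple of $r(1)$.
\end{proposition}

\begin{proposition}\label{P:boundary}
Let $F$ solve a positive system $T$ with Perron eigenvector $r$, and let $u$ be a row over $\Z\qq$ with $u(1)r\ne0$. If $X:=uF(1)$ is positive for $0<q<1$ and tends to $1$ as $q\to0$, then $X$ is stably positive.
\end{proposition}

Throughout this section we dilate so that all exponents are integers.

\subsection{Two lemmas}
The first lemma is a case of Handelman's extension \cite{Han} of P\'olya's theorem. Recall that the latter states that a form which is positive on the standard simplex acquires nonnegative coefficients on multiplication by a high power of the sum of the variables.

\begin{lemma}\label{L:handelman}
Let $p=\prod_{j\in I}(1+xq^j)^{m_j}$, where $I$ is an interval of at least two integers and all $m_j\ge1$. Let $f$ be a real Laurent polynomial such that $f/p$ lies between two positive constants for $x,q>0$. Then $p^nf$ has nonnegative coefficients for all large $n$.
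\end{lemma}
\begin{proof}
Every lattice point of the Newton polygon of $p$ occurs in $p$, and the exponents of $f$ lie in this polygon because $f/p$ is bounded. Thus $f=\sum a_iz_i$, where the $z_i$ are the terms of $p$. The $z_i$ parametrize a projective toric variety, whose nonnegative points are limits of points with $x,q>0$ \cite[Sections 4.1, 4.2]{Ful}. Let $\Psi$ be a sum of squares of real forms of a common degree defining this variety. For large $C$, the form $(\sum z_i)^{\deg\Psi-1}\sum a_iz_i+C\Psi$ is positive on the simplex. We apply P\'olya's theorem to it and substitute the terms of $p$ for the $z_i$.
\end{proof}

Lemma \ref{L:handelman} requires positivity for all $q>0$, whereas (D2) concerns only $q=1$. The next lemma closes this gap. It provides a polynomial $\sigma_1$ that is negative where we lack control, but which can still be replaced by a nonnegative matrix. For even $W$, set
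\begin{gather*}
X:=xq^{-W/2},\qquad Y:=xq^{W/2},\qquad g(x):=1+X-Y,\qquad \mathbf g(x):=(1,g(x))^T,\\
\Pi:=\prod_{-2W<j\le2W}\left(1+xq^j\right),\qquad \nu:=q^{-W}\prod_{j=1}^{2W}xq^j,\qquad\omega:=\nu Yq^W .
\end{gather*}
With $g':=g(xq^W)$, we have
\begin{equation}\label{E:g}
(1+Y)g=1+Xg',\qquad\qquad\omega=\nu(1+Y)-\nu g' .
\end{equation}

\begin{lemma}\label{L:pair}
Let $C\in\N$, and set $\sigma_\delta:=\Pi\,(1+Y)-\delta C\omega$ for $\delta\in\{0,1\}$. If $W$ is large, then
\[
\sigma_\delta(x)\,\mathbf g(x)=M_\delta(x)\,\mathbf g\left(xq^W\right),
\]
where the entries of $M_\delta$ are nonzero elements of $\N_0[x,q^{\pm1}]$ and $M_\delta(0)=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$. Moreover, if $\log q\ge\eta>0$ and $x\le1\le xq$, then
\begin{equation}\label{E:kappa}
\frac{\omega}{\sigma_0}\ge\kappa(\eta):=\frac12\prod_{i\ge0}\left(1+e^{-\eta i}\right)^{-2}.
\end{equation}
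\end{lemma}
\begin{proof}
By \eqref{E:g}, we may take
\[
M_\delta:=\begin{pmatrix}(\Pi-C\nu)(1+Y)+(1-\delta)C\omega&C\nu\\
\Pi-\delta C\nu(1+X)(1+Y)+\delta C\omega Y&\ X\Pi+\delta C\nu(1+X)\end{pmatrix}.
\]
It remains to see that $\nu$, $\nu X$, $\nu Y$, and $\nu XY$ have coefficient at least $C$ in $\Pi$. Their exponents of $q$ fall short of the largest possible for their degrees in $x$ by $W$, $\frac{3W}2$, $\frac W2$, and $W-1$, respectively. By the $q$-binomial theorem, for $W\ge4$ the coefficients are the numbers of partitions of these integers, and so they tend to infinity. The bound \eqref{E:kappa} follows by estimating $\omega/\sigma_0$ factor by factor.
\end{proof}

\subsection{Proof of Proposition \ref{P:lift}}
\emph{Step 1: An invariant cone.} This step follows a standard method from symbolic dynamics \cite{Lin}. The dominant eigenvalue is real, and it is positive because it equals $1$ at $x=0$. Choose real, continuous eigenvectors with $\ell(x)r(x)=1$ and $r(0)=v$. Then (D2) gives $\ell(x)r(x')>0$ for all $x,x'$. By compactness there is a rational polyhedral cone $\cK$ that contains every $r(x)$ in its interior $\cK^\circ$, and such that every $\ell(x)$ is positive on $\cK\setminus\{0\}$. After grouping, $A(x,1)/(1+x)^D$ maps $\cK\setminus\{0\}$ into $\cK^\circ$ for all $x\in[0,\infty]$. Let $v_1=v,v_2,\dots,v_R$ be nonzero generators of the monoid of integral points of $\cK$, and let $\pi$ be the matrix with these columns.

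\emph{Step 2: Good and bad points.} Choose $p=\prod_{i=1}^D(1+xq^{j_i})$ whose leading coefficient is the power of $q$ in (D1), and whose Newton polygon contains all exponents occurring in $A$. For this it suffices to spread out the $j_i$ while keeping their sum fixed. The vectors
\[
\beta_i(x,q):=\frac{A(x,q)v_i}{p(x,q)}
\]
are bounded for $x,q>0$. Fix a large integer $J$. Call $(x,q)$ \emph{good} if $|\log q|\le\eta$, or if $xq^j\le\eta$ for all $|j|\le J$, or if $xq^j\ge1/\eta$ for all $|j|\le J$. In these three cases $\beta_i(x,q)$ is close to $\beta_i(x,1)$, $\beta_i(0,1)$, and $\beta_i(\infty,1)$, respectively, the last by (D1). We fix $\eta$ so small that, at good points, all $\beta_i$ lie in one compact subset of $\cK^\circ$.

At any other point, the sequence $(xq^j)_j$ crosses $1$ at an index bounded in terms of $J$ and $\eta$. Choose an integer $C'\ge2/\kappa(\eta)$, set $C:=2C'$, and take $W$ as in Lemma \ref{L:pair}, divisible by the step $L$. Let $(\sigma_{k,0},\sigma_{k,1})$, $1\le k\le K$, be the pairs obtained from $(\sigma_0,\sigma_1)$ by the substitutions $(x,q)\mapsto(xq^j,q^{\pm1})$, for all $j$ in this bounded range. Write
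\[
\frac{\sigma_{k,1}}{\sigma_{k,0}}=1-C\varepsilon_k,\qquad 0\le\varepsilon_k\le1.
\]
By \eqref{E:kappa}, at every point that is not good we have $C'\varepsilon_k\ge2$ for some $k$.

\emph{Step 3: Positivity of coefficients.} Set
\begin{equation}\label{E:beta}
\beta_i':=\beta_i+\sum_{k=1}^K(C\varepsilon_k-1)(C'\varepsilon_k)^s\,v .
\end{equation}
Each summand is a multiple of $v$ with coefficient at least $-2^{-s}$. At a point that is not good, one of these coefficients is at least $2^s$. We may therefore fix $s$ so that $\beta_i'$ stays in a compact subset of $\cK^\circ$ for all $x,q>0$. The same then holds for $\beta_i'-\rho(v_1+\dots+v_R)$, for some $0<\rho<1$.

Let $p_*$ be a polynomial as in Lemma \ref{L:handelman} that is divisible by $p\prod_k\sigma_{k,0}^{s+1}$. We apply that lemma to each linear form defining $\cK$. For large $n$, we find that every coefficient of $p_*^n\beta_i'$ is an integral point of $\cK$. Since $p_*^n$ has a coefficient exceeding $1/\rho$, some nonconstant monomial has its coefficient in $v_1+\dots+v_R+\cK$. Express all coefficients as $\N_0$-combinations of the $v_j$. We use every $v_j$ for the coefficient just mentioned, and write the constant term as $(\ell v_i)v_1$.

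Set $p_0:=p_*^np^{-1}\prod_k\sigma_{k,0}$, which is a product of factors $1+xq^j$. Solving \eqref{E:beta} for $\beta_i$ now gives
\begin{equation}\label{E:B}
p_0A\pi=\pi B,\qquad B=\sum_{\delta\in\{0,1\}^K}C_\delta\prod_k\sigma_{k,\delta_k}.
\end{equation}
Here the $C_\delta$ are matrices over $\N_0[x,q^{\pm1}]$, and $C_\delta(0)=0$ for $\delta\ne0$. All entries of $C_0(1,1)$ are positive, and $C_0(0)=(1,0,\dots,0)^T\ell\pi$. In particular, $B$ is a system. If $G$ is its solution, then
\begin{equation}\label{E:piG}
\pi G(x)=F(x)\prod_{j\ge0}p_0\left(xq^{jL}\right).
\end{equation}
As $\sigma_\delta(1,1)>0$, the matrix $B(1,1)$ has positive entries. Its Perron eigenvector is sent by $\pi$ to an eigenvector of $A(1,1)$ in $\cK\setminus\{0\}$, hence to a positive multiple of $r(1)$.

\emph{Step 4: Replacing the pairs.} We group $B$ to step $W$. The result still has the form \eqref{E:B}, with more pairs, and we remove the pairs one at a time. Write $B=B_0\sigma_{k,0}+B_1\sigma_{k,1}$. If this pair comes from a substitution $(xq^j,q)$, then make the same substitution in $M_\delta$ and $\mathbf g$, and set
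\[
B':=B_0\otimes M_0+B_1\otimes M_1 .
\]
By Lemma \ref{L:pair}, the solution of $B'$ is $G'=G\otimes\mathbf g$, which contains $G$ among its components.

If the substitution is $(xq^j,q^{-1})$, then after making it we set $\mathbf d(x):=\mathbf g(xq^{-W})^T$. Lemma \ref{L:pair} becomes $\mathbf d(x)M_\delta^T(x)=\sigma_{k,\delta}(x)\mathbf d(xq^W)$. In this case set $B':=B_0\otimes M_0^T+B_1\otimes M_1^T$. Its solution $G'$ satisfies $(1\otimes\mathbf d)G'=G$.

In both cases $B'(1,1)$ has positive entries, and at $x=q=1$ the map that recovers $G$ from $G'$ sends Perron eigenvector to Perron eigenvector. Once all pairs are replaced, we have a positive system. Finally, we evaluate \eqref{E:piG} at $x=q^{nL}$, with $n$ so large that the product lies in $\cU$. Translating the positive system and using $F(1)=A(1)\cdots A(q^{(n-1)L})F(q^{nL})$ completes the proof. \qed

\subsection{Proof of Proposition \ref{P:boundary}}
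After grouping, all entries of $T(1,1)$ are positive. Let $D$ be the degree of $T$, and set $T_n:=T(q^{nL})$ and $u_n:=uT_0\cdots T_{n-1}$, so that $X=u_nF(q^{nL})$. We claim that for large $n$, all entries of $u_n$ are positive for $0<q\le1$.

By \eqref{E:perron} we have $u(1)r>0$. Hence some $u_{n}$ is positive at $q=1$, and therefore on an interval $[q_0,1]$. All later $u_n$ are then positive on this interval. For $0<q\le q_0$, the rows $u_n$ are $O(q^{-C})$ uniformly in $n$, and $u_nv\to X$ uniformly. Thus $u_nv$ exceeds a positive constant for large $n$. With $T_n^+:=T_n-v\ell$ and $R:=D+2$, we have
\[
u_n=\sum_{j=n-R}^{n-1}(u_jv)\,\ell\,T^+_{j+1}\cdots T^+_{n-1}+u_{n-R}T^+_{n-R}\cdots T^+_{n-1}.
\]
The sum is at least a constant times $\ell T_{n-1}$, all of whose entries are $\gg q^{DLn+O(1)}$. The last term is $O(q^{RLn-O(1)})$. This proves the claim.

Fix such an $n$. Choose $K$ so that every entry $a$ of $u_n$ is positive for $0<w\le3$, where $w:=q^K$, and set $g_0:=1+q-qw$. For large $s$ we have
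\[
(1+w)^{2s}a-w^{3s}g_0>0\qquad\text{for all }q>0.
\]
Indeed, for $w\le2$ we have $w^3/(1+w)^2\le\min(\frac89,w^3)$. For $2\le w\le3$ we have $g_0<0$. For $w\ge3$ we have $g_0\le-1$ and $w^3/(1+w)^2\ge\frac{9w}{16}$. By P\'olya's theorem there is thus a $d$ with
\[
(1+q)^d(1+w)^{2s}u_n=u'+g_0u'',
\]
where $u'$ and $u''$ have nonnegative coefficients. With $Y:=xqw$, the matrix
\[
\begin{pmatrix}1+Y+Y^2w&Y\\1+Y&xq(1+Y)\end{pmatrix}
\]
is a positive system of step $K$, and its solution is $(-Y;w)_\infty^2\,(1,\,1+xq-Y)^T$. Taking the tensor product with a translate of $T$, we obtain
\[
(1+q)^d(1+w)^{2s}(-qw;w)_\infty^2\,X\in\cC .
\]
The proposition now follows from Lemma \ref{L:U}. \qed

\section{Two Families of Companions}\label{S:comp}

A \emph{regular product} is a finite product of factors $(\zeta q^s;q^L)_\infty^{\pm1}$, where $\zeta\ne1$ is a root of unity and $s,L>0$. Every cyclotomic polynomial other than $x-1$ is a product of integral powers of the $[k](x)$. Hence the product of the Galois conjugates of a regular product, or of a factor $1-\zeta q^s$, lies in $\cU$.

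Two regular products $X_0,X_1$ are \emph{companions} if $X_i=u_iF(1)$, where $F$ solves one dominated system over some $\cO$ and $u_0,u_1$ are rows over $\cO\qq$. We further require that, in every embedding, both $F(1)/X_i$ tend to nonzero multiples of $r(1)$ as $q\to1^-$. In particular, all conjugates of $X_1/X_0$ then have finite nonzero limits.

\begin{proposition}\label{P:comp}
Let $z=\zeta q^s$, where $\zeta\ne1$ is a root of unity and $s>0$, and let $k\ge2$. Each of
\begin{equation}\label{E:quot}
\frac{(zq^{1/2};q)_\infty}{(z;q)_\infty},\qquad\qquad\frac{(z,zq^{2/k};q)_\infty}{(zq^{1/k};q)^2_\infty}
\end{equation}
is a quotient of two companions.
\end{proposition}

We use the standard limit
\begin{equation}\label{E:lim}
\lim_{q\to1^-}\frac{(zq^a;q)_\infty}{(z;q)_\infty}=(1-\zeta)^{-a},
\end{equation}
with the principal branch. We also note that (D1) may be relaxed. Suppose that $A$ satisfies (D2) and has leading coefficient
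\begin{equation}\label{E:relax}
q^j(1+N)A_*(1-N),
\end{equation}
where $A_*$ is constant and $N$ is a matrix over $\cO\qq$ with $N^2=0$ that vanishes at $q=1$. With $y:=xq$ and $y':=yq^L$, the system $(1+y-yN)A(x)(1+y'+y'N)$ is dominated. Its solution $\widetilde F$ satisfies $(1+y+yN)\widetilde F(x)=(-y;q^L)_\infty^2F(x)$. This change multiplies $X_0$ and $X_1$ by the same regular product, so it is enough to verify \eqref{E:relax}.

\subsection{The first quotient}
Set $Q:=q^{1/2}$ and
\[
f(x):=\sum_{n\ge0}\frac{(z;Q)_nQ^{n(n-1)/2}}{(Q;Q)_n}x^n .
\]
Comparing coefficients shows that $F(x):=(f(x),f(xQ))^T$ solves the system
\[
A(x):=\begin{pmatrix}1+x&-zx\\1&0\end{pmatrix}
\]
of step $\frac12$. Its leading coefficient has the form \eqref{E:relax} with $N=\left(\begin{smallmatrix}0&z-\zeta\\0&0\end{smallmatrix}\right)$. Lebesgue's identity \cite[Corollary 2.7]{AndB}, with the parameters $z$ and $zQ$, gives
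\[
X_1:=f(Q)=(-Q;Q)_\infty(zQ;q)_\infty,\qquad X_0:=f(1)-f(Q)=(-Q;Q)_\infty(z;q)_\infty .
\]

At $q=1$ the eigenvalues satisfy $\lambda(\lambda-1)=x(\lambda-\zeta)$. For $0<x<\infty$ they have distinct moduli, since $(1+x)^2/(\zeta x)\notin[0,4]$. Denote the larger by $\lambda_+$ and the smaller by $\lambda_-$. Then $r=(\lambda_+,1)^T$ and $\ell=(\lambda_+,-\zeta x)$, so
\[
\ell(x)r(x')=\lambda_+(x)\left(\lambda_+(x')-\lambda_-(x)\right).
\]
This is nonzero, because an eigenvalue differs from $\zeta$ and therefore determines $x$. At $\infty$ we have $r=(1,0)^T$ and $\ell=(1,-\zeta)$, and the remaining pairings are $\lambda_+$, $\lambda_+-\zeta$, and $1$. This proves (D2). By \eqref{E:lim}, $F(1)/X_1\to(1+\sqrt{1-\zeta},1)^T=r(1)$ and $X_0/X_1\to\sqrt{1-\zeta}$, as required.

\subsection{The second quotient}
Set $Q:=q^{1/k}$, $\alpha:=Q^{1/k}$, $w:=2k-2$, and $Z:=zx^w$. Let $\{x,y\}:=\sum_{j=0}^{k-1}x^jy^{k-1-j}$ and $h(x):=\prod_{j\ge0}[k](xQ^j)$. For $i\in\Z$, define
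\[
G_i(x):=\sum_{n\ge0}t_n(x)Q^{in},\qquad
t_n(x):=\left(zx^{k-1}\right)^n\frac{(\alpha;Q)_n}{(Q;Q)_n}\,h\!\left(xQ^{n+1}\right)h\!\left(\frac{xQ}\alpha\right)\prod_{j=0}^{n-1}\left\{x,\alpha Q^j\right\}.
\]
For $i\ge0$, the $q$-binomial theorem gives
\begin{equation}\label{E:G1}
\frac{G_i(1)}{h(Q)h(Q/\alpha)}=\sum_{n\ge0}\frac{(Q;q)_n}{(q;q)_n}\left(zQ^i\right)^n=\frac{(zQ^{i+1};q)_\infty}{(zQ^i;q)_\infty}.
\end{equation}

Write $y:=Q^n$. From the ratio $t_{n+1}/t_n$ we obtain
\begin{equation}\label{E:rec}
\sum_{n\ge0}t_n(x)\,y^i\Big((1-y)[k](xy)-zx^{k-1}Q^i(1-\alpha y)\{x,\alpha y\}\Big)=0.
\end{equation}
This expresses $(1-ZQ^i)G_i$ in terms of $G_{i+1},\dots,G_{i+k}$. With $\mathbf G_i:=(G_i,\dots,G_{i+k-1})^T$, we thus have
\[
\left(1-ZQ^i\right)\mathbf G_i=D_i(x)\mathbf G_{i+1},
\]
where $D_i$ has degree $w$. Let $S_a$ denote the map $(v_0,\dots,v_{k-1})\mapsto(av_0,v_0,\dots,v_{k-2})$. By \eqref{E:rec}, the constant term of $D_i$ is $S_1$, and its leading coefficient is $-zQ^iS_\alpha$.

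Next, we have
\[
\frac{t_n(x)}{t_n(xQ)}=y^{1-k}\,[k](xQy)\,[k]\!\left(\frac{xQ}{\alpha y}\right)=:\sum_{i=0}^wp_i(x)y^{-i},
\]
so that $\mathbf G_0(x)=\sum_ip_i(x)\mathbf G_{-i}(xQ)$. It follows that $F(x):=(Z;Q)_\infty\mathbf G_0(x)$ satisfies $F(x)=A(x)F(xQ)$, where
\[
A(x):=\sum_{i=0}^wp_i(x)\,(Z;Q)_{w-i}\,D_{-i}(xQ)\cdots D_{-1}(xQ).
\]
Only $p_{k-1}$ has terms of degree $0$ or $w$. Hence $A(0)=S_1^{k-1}=v\ell$, with $v=(1,\dots,1)^T$ and $\ell=(1,0,\dots,0)$. Similarly, the leading coefficient of $A$ is $\zeta^w$ times a power of $q$ times $v_\alpha\ell$, where $v_\alpha:=(1,\alpha^{-1},\dots,\alpha^{1-k})^T$. This has the form \eqref{E:relax} with $N=(v_\alpha-v)\ell$.

We claim that $r(x)=v$ is a dominant eigenvector for all $x\in[0,\infty]$, which implies (D2). This is clear at the endpoints. For $q=1$ and $0<x<\infty$, the eigenvalues of $A$ are $(1-\zeta x^w)^w\sum_ip_i(x)y^{-i}$. Here $y$ runs through $1$ and the $k-1$ roots, possibly infinite, of
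\begin{equation}\label{E:roots}
[k](xy)=\zeta x^{k-1}\{x,y\}.
\end{equation}
Since $\zeta\ne1$, none of these roots equals $1$. We have $[k](xy)=\prod_\xi(1-\xi xy)$ and $\{x,y\}=\prod_\xi(y-\bar\xi x)$, where $\xi^k=1\ne\xi$, and
\[
|1-\xi xy|^2-\left|y-\bar\xi x\right|^2=\left(1-x^2\right)\left(1-|y|^2\right).
\]
If $|y|<1$, then the left-hand side of \eqref{E:roots} has the larger modulus for $x<1$, and the smaller for $x>1$. For $x=1$ the roots are the $\xi$. Thus every root satisfies $|y|\ge1$ and $y\ne1$. As all $p_i(x)$ are positive, the claim follows.

By \eqref{E:G1}, the components of $F(1)$ are regular products, and by \eqref{E:lim} their ratios tend to $1$. The first two components have the second quotient in \eqref{E:quot}. This proves Proposition \ref{P:comp}. \qed

\section{Balanced Products and Modular Functions}\label{S:mod}

In this section $q=e^{2\pi i\tau}$, and modular functions are holomorphic on the upper half-plane and meromorphic at the cusps.

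\subsection{A factorization}
The next proposition is the only place where \eqref{E:bal} is used. Its proof employs Anderson's module structure on distributions \cite{Ouy}. The square roots of products of Siegel functions that appear in it were studied by Kubert \cite{Kub}.

\begin{proposition}\label{P:factor}
If $c$ is balanced, then $P_c(q^{1/m})=fUH$, with the following properties.
\begin{enumerate}
\item We have $U\in\cU$, and $H$ is a product of integral powers of quotients \eqref{E:quot} and of factors $1-\zeta q^s$, where $\zeta\ne1$ is a root of unity and $s>0$.
\item The function $f$ has a finite nonzero limit as $q\to1^-$.
\item For some $\beta\in\Q$, the function $q^\beta f$ is an $\cO$-linear combination of modular functions for congruence subgroups, each of which has coefficients in $\Z$ and is bounded as $q\to1^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Distributions.} Let $G:=(\Q/\Z)^2$ and $G':=\{(a,s)\in G:a\ne0\}$. Define a homomorphism $\varpi$ on the free abelian group $\Z[G]$ by
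\[
\varpi([a,s]):=\prod_{\substack{n>0\\ n\equiv s\ (1)}}\left(1-e^{2\pi ia}q^n\right).
\]
Set $\iota[u]:=[-u]$, and for each prime $p$ set $X_p[u]:=\sum_{pu'=u}[u']$. Then $\varpi\circ X_p=\varpi$. There is an exact sequence of modules over $\Z[X_2,X_3,X_5,\dots]$,
\begin{equation}\label{E:seq}
0\to\Z[G']\to\Z[G]\to\Z[\Q/\Z]\to0 .
\end{equation}

The last two modules are free. To see this, filter them by the number of prime factors of the order of $u$, counted with multiplicity. Identify the points of order $n$ with the primitive vectors modulo $n$. On the associated graded module, $X_p$ is the pullback under reduction from modulus $np$ to modulus $n$. By the Chinese remainder theorem, this module is the tensor product over $p$ of the modules $\bigoplus_j\Z[\text{primitive vectors modulo }p^j]$. Each of these is free over $\Z[X_p]$, because pullback under a surjection is a split injection.

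Consequently, \eqref{E:seq} splits. Dividing by all $X_p-1$ gives an exact sequence $0\to\cD'\to\cD\to\cD_1\to0$ of torsion-free groups, and $\varpi$ is defined on $\cD$.

We claim that the Tate cohomology of $\langle\iota\rangle$ on $\cD'$ vanishes. Let $G'':=\{(a,s):2a\ne0\}$. Since $\iota$ acts freely on $G''$, the Tate cohomology of $\Z[G'']$ vanishes. Since $X_2=0$ on $\Z[G']/\Z[G'']$, we have $\Z[G']/(X_2-1)\cong\Z[G'']/(X_2-1)$. As $\Z[G']$ is projective, $X_2-1$ is injective on it, and each further $X_p-1$ is injective on the preceding quotient. The claim follows from the long exact sequences and passage to the direct limit.

\emph{Step 2: The balance condition.} Set $\phi_c:=-\sum_ac(a)[0,a/m]$, so that $\varpi(\phi_c)=P_c(q^{1/m})$. By the theorem of Koblitz and Ogus \cite{KO}, condition \eqref{E:bal} implies that a nonzero multiple of the image of $\phi_c$ in $\cD_1$ lies in $(1+\iota)\cD_1$. As $\cD_1$ is torsion-free, $(1-\iota)\phi_c=0$ in $\cD_1$.

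We lift the relations that express this vanishing by $[s]\mapsto[0,s]$. This gives $(1-\iota)\phi_c=\rho$ in $\cD$, where $\rho\in\Z[G']$ is \emph{rational}, meaning invariant under the Galois action on $e^{2\pi ia}$. Since $(1+\iota)\rho=0$ in $\cD'$, Step 1 provides $\nu\in\cD'$ with $\rho=(1-\iota)\nu$.

\emph{Step 3: Division by two.} The map $[s]\mapsto(1,s-\frac12)$ sends $\Z[\Q/\Z]$ onto $\Z\oplus\Q/\Z$. Its kernel is spanned by the second differences $[s]-2[s+\frac1k]+[s+\frac2k]$. Indeed, modulo these we have $[\frac jk]\equiv[0]+j([\frac1k]-[0])$ for all $j\in\Z$. The quotient of $\Z[G']$ by second differences in $s$ is therefore
\[
V\oplus(V\otimes\Q/\Z),\qquad V:=\Z\big[(\Q/\Z)\setminus\{0\}\big].
\]
On the two summands, $X_p$ acts as $pX_p$ and $X_p$, and $\iota$ acts as $\iota$ and $-\iota$. Hence the quotient of $\cD'$ by second differences and by $(1+\iota)\cD'$ is
\[
\mathcal Q=V_1\oplus(V_2\otimes\Q/\Z),\qquad V_1:=V/(pX_p-1,\,1+\iota),\quad V_2:=V/(X_p-1,\,1-\iota).
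\]
Every prime is invertible on $V_1$, so $V_1$ is torsion-free. The $2$-torsion of $\mathcal Q$ thus consists of the elements $\xi\otimes\frac12$ with $\xi\in V_2$. It is spanned by the images of the differences $[a,s+\frac12]-[a,s]$.

The image in $\mathcal Q$ of the rational elements is $2$-divisible, because $\Q/\Z$ is divisible and $\xi=2X_2\xi$ in $V_1$. Choose a rational $\rho'$ with $\rho=2\rho'$ in $\mathcal Q$. As also $\rho=2\nu$ in $\mathcal Q$, the element $\nu-\rho'$ is $2$-torsion. Therefore
\[
\nu\in\rho'+h+(1+\iota)\cD',
\]
where $h$ is a combination of second differences and of differences $[a,s+\frac12]-[a,s]$. Set $\phi:=\phi_c-\rho'-h$. Then $(1-\iota)\phi=\rho-(1-\iota)\nu=0$ in $\cD$.

\emph{Step 4: Modularity.} Set $f:=\varpi(\phi)$, $U:=\varpi(\rho')$, and $H:=\varpi(h)$, so that (1) holds. We have $f^2=\varpi(\phi+\iota\phi)$, and $[0,0]$ does not occur in $\phi$. Thus, for some $\beta$, the function $(q^\beta f)^2$ is a constant times a product of integral powers of Siegel functions \cite[Chapter 2]{KL}. A power of $q^\beta f$ is then a modular unit, so $q^\beta f$ is a modular function for a subgroup of finite index. The same argument applies to its Galois conjugates.

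In particular, $f(e^{-t})\sim Ce^{\pi^2\gamma/t}$ as $t\to0^+$, with $\gamma\in\Q$ and $C\neq0$. The function $q^{d/24}e_2(q^d)$ is modular and is asymptotic to $2^{-1/2}e^{\pi^2/(12dt)}$. Moving a suitable $e_2(q^d)^{\pm1}$ from $U$ to $f$ gives (2). Every conjugate $f^\sigma=fH/H^\sigma$ is then bounded as $q\to1^-$, by \eqref{E:lim}.

Finally, expand $q^\beta f$ in a $\Z$-basis of $\cO$. The coordinates have integral coefficients and are linear combinations of the conjugates of $q^\beta f$. By the theorem of Calegari, Dimitrov, and Tang \cite{CDT}, a modular function for a subgroup of finite index with integral coefficients is modular for a congruence subgroup. This gives (3).
\end{proof}

\subsection{Integral formulas for modular functions}
\begin{proposition}\label{P:theta}
Let $12\mid N$, and let $f_1,\dots,f_n\in\Z((q))$ be modular functions for $\Gamma_1(N)$ that are bounded as $q\to1^-$. Then there is a monomial $\Theta$ in $\theta_1,\dots,\theta_{N-1}$, of some degree $d$, such that each $\Theta f_j$ is a form of degree $d$ in $\theta_1,\dots,\theta_4$ with coefficients in $\Z[q^{\pm1}]$.
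\end{proposition}
\begin{proof}
Consider the Tate normal form $y^2+(1-b_2)xy-b_1y=x^3-b_1x^2$, with discriminant $\Delta$. Let $\psi_k\in\Z[b_1,b_2]$ be the $k$-th division polynomial evaluated at $(0,0)$, so that $\psi_2=-b_1$, $\psi_3=-b_1^3$, and $\psi_4=b_1^5b_2$. Set
\[
R:=\Z\left[b_1,b_2,\psi_2^{-1},\dots,\psi_{N-1}^{-1}\right]/(\psi_N).
\]
Then $\operatorname{Spec}R[\Delta^{-1}]$ classifies elliptic curves with a point that has order $N$ in every fiber \cite{Jin}. By taking quotients and Cartier duals, it is isomorphic to the scheme $Y_\mu(N)$ of elliptic curves with an embedding of $\mu_N$. This scheme is smooth over $\Z$ with irreducible geometric fibers \cite[Section 8.2]{DI}. The $q$-expansion principle therefore gives $f_j\in R[\Delta^{-1}]$, where $q$-expansions are taken at the point $q$ of the Tate curve $\mathbb G_m/q^{N\Z}$.

We claim that $f_j\in R$. A point of $\operatorname{Spec}R$ with $\Delta=0$ is a singular cubic with a smooth point of order $N$. As $N$ is composite, the cubic is nodal, the point is a primitive $N$-th root of unity, and $N$ is invertible. Multiplication by $N$ is then \'etale on the smooth locus of the cubic. Hence $\operatorname{Spec}R$ and its divisor $\Delta=0$ are smooth over $\Z$ at such points, and in particular $R/\Delta R$ is torsion-free. Over $\Q$, these points form one Galois orbit of cusps, which contains the cusp $q\to1^-$. Thus $f_j\in R\otimes\Q$. If $f_j=g/\Delta^i$ with $g\in R$ and $i>0$, then $g$ is torsion in $R/\Delta R$, so we may lower $i$. This proves the claim.

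The formula for division polynomials in terms of the Weierstrass $\sigma$-function gives (compare \cite{Str})
\[
\psi_k=\gamma^{k^2-1}q^{k(k-1)/2}\,\frac{\theta_k}{\theta_1^{k^2}},
\]
and $\psi_3=\psi_2^3$ forces $\gamma=\theta_1^3\theta_3/\theta_2^3$. Up to signs and powers of $q$, the $\psi_k$ are thus Laurent monomials of degree $0$ in the $\theta_a$. The elements $b_1$ and $b_2$ involve only $\theta_1,\dots,\theta_4$, and no other $\theta_a$ occurs in the numerator of any $\psi_k^{-1}$. It remains to write the $f_j$ as polynomials in $b_1,b_2$ divided by a common product of the $\psi_k$.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:matrix}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:matrix} (1)}
We take the factorization $P=fUH$ of Proposition \ref{P:factor}, and dilate it so that Proposition \ref{P:theta} applies to the modular functions in part (3). Thus $P$ is a dilation of $P_c$. By Proposition \ref{P:absorb}, it suffices to show that $P$ is stably positive.

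Let $\cO$ contain all roots of unity that occur, and let $\sigma$ run through its automorphisms. By Proposition \ref{P:comp}, up to factors $(1-\zeta q^s)^{\pm1}$ we have $H=\prod_iX_{i,1}/X_{i,0}$, where $X_{i,0}$ and $X_{i,1}$ are companions for a system $A_i$. We may assume that this product is not empty, by inserting a quotient together with its inverse. Set
\[
A:=\bigotimes_{i,\sigma}A_i^\sigma,\qquad U_0:=\prod_{i,\sigma}X_{i,0}^\sigma\in\cU ,
\]
and let $F$ be the solution of $A$. Then $U_0\prod_iX_{i,1}/X_{i,0}$ is a linear combination of the components of $F(1)$ over $\cO\qq$.

Let $G$ solve the $d$-th tensor power of the system in Lemma \ref{L:bressoud}, with $d$ as in Proposition \ref{P:theta}. Then $e_{2N}(q^{1/2})^d\,\Theta f$ is a linear combination of the components of $G(1)$. We clear the denominators $1-\zeta q^s$ by multiplying by their norms, and obtain
\begin{equation}\label{E:final}
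U_1P=u\,\big(F(1)\otimes G(1)\big),
\end{equation}
where $U_1\in\cU$ and $u$ is a row over $\cO\qq$. Set $U_2:=U_0\,\theta_1^d\,e_{2N}(q^{1/2})^d$. As $q\to1^-$, each of $f$, $H$, and $\theta_a/\theta_1$ has a finite nonzero limit, and hence so does $U_1P/U_2$. By \eqref{E:perron} and the definition of companions, $F(1)\otimes G(1)/U_2$ tends to a nonzero multiple of $r\otimes r'$. Here $r$ and $r'$ are the dominant eigenvectors of the two systems at $x=q=1$.

We next descend to $\Z$. The Galois group acts semilinearly on the free $\cO$-module underlying $A$, by conjugating coordinates and permuting the tensor factors. This action commutes with $A$ and fixes the coefficients of $F$. By Galois descent, the invariant vectors form a lattice of full rank. In a basis of this lattice, $A$ is a dominated system over $\Z$ and $F$ has integral coefficients.

Now apply a $\Z$-linear map $\cO\to\Z$ with $1\mapsto1$ to the coefficients in \eqref{E:final}. This shows that we may take $u$ over $\Z\qq$. Dividing \eqref{E:final} by $U_2$ and letting $q\to1^-$ gives $u(1)(r\otimes r')\ne0$ for this new $u$.

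By Proposition \ref{P:lift}, we may replace $F$ by the solution of a positive system, at the cost of changing $U_1$, and the row remains nonzero on the Perron eigenvector. Proposition \ref{P:boundary} shows that $U_1P$ is stably positive. By Lemma \ref{L:U}, so is $P$. \qed

\subsection{Proof of Theorem \ref{T:main}}
Let $P:=\prod_{n\in S}(1-q^n)^{-1}$, and take a representation \eqref{E:rep}. We absorb sufficiently many factors into $u$ and translate $T$. Then every nonconstant monomial $x^eq^j$ of $T$ has $1\le j\le J$, for some $J\geq1$. Moreover, $u$ has no negative exponents, since it is $q$-adically close to $P\ell$.

Regard the monomials of $T$, counted with multiplicity, as the edges of a graph, and call a monomial \emph{empty} if it equals $1$. As $\ell v=1$, exactly one state $o$ has both incoming and outgoing empty edges, and it carries exactly one empty loop. Thus $P$ counts the paths $(\varepsilon_{-1},\varepsilon_0,\varepsilon_1,\dots)$ that begin with a monomial $\varepsilon_{-1}$ of $u$ and eventually repeat this loop. An edge $\varepsilon_n=x^eq^j$ has weight $Lne+j$.

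Give each nonempty term of a path a \emph{label}, consisting of that term and its neighbors. The labels and their positions determine the path. Indeed, an empty edge between two empty edges is the loop at $o$, and only one path has total weight $0$.

Fix $R>2J$, and let $M$ be a large multiple of $mR^2$. We encode the label of a nonempty $\varepsilon_n=x^eq^j$, $n\geq 0$, by $Re$ parts
\[
\frac{MLn}R+o_i,\qquad\text{where}\quad 2m<o_i\le\frac{2MJ}R,\quad o_i\equiv mn\ (\mathrm{mod}\ mR),\quad\sum_io_i=Mj .
\]
These parts are divisible by $m$ and sum to $M(Lne+j)$. The size of any one of them, together with its residue modulo $mR$, determines $n$. The number of admissible multisets $\{o_i\}$ tends to infinity with $M$. Hence, for each class of $n$ modulo $R$, we can assign distinct multisets to distinct labels. Similarly, we encode the labels of the nonempty $\varepsilon_{-1}=q^a$ by distinct partitions of $Ma$ into parts $m$ and $2m$. The resulting code words are partitions into multiples of $m$, and their generating function is $P(q^M)$.

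Since $S$ contains no multiple of $m$, we may adjoin to a code word any partition with parts in $S$ and multiplicities less than $M$. The set obtained in this way has generating function
\[
P\left(q^M\right)\prod_{n\in S}[M](q^n)=P(q).
\]

It remains to check that this set is linked. Its multiplicities are bounded. Whether a family of labels comes from a path is decided by inspecting four consecutive positions at a time, and replacing $n$ by $n+R$ adds $ML$ to the parts. Let $\mu$ be a multiple of $ML$ so large that the parts belonging to four consecutive positions always lie in two adjacent blocks. As edges we take the pairs $(b_j,b_{j+1})$ with $j\ge1$ that occur in our set, and as initial segments we take the pairs $(b_0,b_1)$ that occur. These conditions define exactly our set. Since $T(1,1)$ is primitive, any finite sequence of consecutive edges can be preceded and followed by arbitrarily long runs of the loop at $o$. Every pair of blocks that occurs therefore lies on a cycle through the zero block, and the graph is strongly connected. \qed

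\subsection{Proof of Theorem \ref{T:matrix} (2)}
Given a nonempty linked set, assign to each edge $(b,b')$ the monomial $\prod_{i=1}^\mu(xq^i)^{b_i'}$. This defines a positive system of step $\mu$, so the generating function has the form \eqref{E:rep}.

Now assume \eqref{E:rep}, and let $q=e^{-t}$ with $t$ small. The Perron eigenvalue $\lambda(x)$ of $T(x,1)$ is simple for $0\le x\le1$. Thus $\lambda(x)$ and the normalized left eigenvector $\ell(x)$ are smooth on this interval. We have $\ell(x)F(x)\asymp|F(x)|$ uniformly. For $x\ge\delta$ this holds because $\ell(x)$ is positive. For $x\le\delta$, with $\delta$ small, it holds because $T(x)$ is close to $v\ell$ and so preserves a narrow cone around $v$. As $T(x,q)-T(x,1)=O(tx)$, we obtain
\[
\ell(x)F(x)=\lambda(x)\,\ell\!\left(xq^L\right)F\!\left(xq^L\right)\big(1+O(tx)\big).
\]
Iterating this and using \eqref{E:perron} gives $\log P_c(e^{-t})=V/t+O(1)$ for a constant $V$. On the other hand, the classical asymptotic formula
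\[
\frac1{(q^a;q^m)_\infty}\sim\frac{\Gamma(a/m)}{\sqrt{2\pi}}\,(mt)^{\frac am-\frac12}\,e^{\frac{\pi^2}{6mt}}
\]
shows that the coefficient of $\log t$ in $\log P_c(e^{-t})$ is $\sum_{a=1}^mc(a)(\frac am-\frac12)$. This sum must therefore vanish. \qed

\section{Concluding Remarks}\label{S:conc}

The other equations in \eqref{E:bal} say that the asymptotics of $P_c$ at roots of unity of order prime to $m$ contain no power of the distance to the root. At these points the Perron-Frobenius theorem is not available. A substitute for it would make Theorem \ref{T:main} a complete classification of periodic product sides.

Our linked sets need not be closed under removing parts, and we do not know whether every balanced set is equinumerous with a linked partition ideal having bounded multiplicities. It would also be of interest to find sum sides as simple as those of Kanade and Russell for exceptional sets beyond the modulus $12$. The set $\{1,3,4,6,7,8,9,10,13,14\}$ modulo $15$ is a natural first case, since it omits only five residues, as do the first and last products in \eqref{E:KR}.

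\end{document}
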